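\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Av}{\mathbb E}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
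\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Weak abelian direct summands modulo prime powers]{Weak abelian direct summands modulo prime powers and residual irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ockle and Hui proved that the weak abelian direct summands of a semisimple $E$-rational $p$-adic representation of a number field come from algebraic Hecke characters. We show that a congruence is enough. For every prime $\ell$ there is a finite depth $e_\ell$ beyond which any Galois character congruent to Frobenius eigenvalues is the reduction of an algebraic weak summand. If the Frobenius eigenvalues satisfy a height bound of Weil type, then $\sum_{\ell\le x}e_\ell\log\ell\ll(\log x)^5$.

For a Serre compatible system with this height bound, over any number field and with no hypothesis at $\ell$, it follows that residual weak abelian summands lift to characteristic zero for all but $O((\log x)^4)$ primes $\ell\le x$. If the monodromy contains $\SL_n$, residual irreducibility holds with the same bound on the exceptions, and with a power saving when no height bound is assumed.
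\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak abelian direct summands modulo prime powers}
Fix a number field $K$ of degree $d$, a prime $p$, and a number field $E\subset\Qb\subset\Qb_p$. Write $S_\ell$ for the set of places of $K$ above a prime $\ell$. Throughout,
$$\rho:\Gal_K\to\GL_n(\Qb_p)$$
is continuous, semisimple and \emph{$E$-rational}. So there is a finite set $S\supset S_p$ of finite places outside which $\rho$ is unramified and
$$P_v(T):=\det(T-\rho(\Frob_v))\in E[T].$$

A $p$-adic character $\chi$ of $\Gal_K$ is a \emph{weak abelian direct summand} of $\rho$ if $\chi(\Frob_v)$ is a root of $P_v$ for a density one set of $v$. The main theorem of B\"ockle and Hui \cite[Theorem 1.1]{BH} says that $\chi$ is then locally algebraic, that is, attached to an algebraic Hecke character. The theorem assumes nothing about $\rho$ at $p$, but it needs $\chi(\Frob_v)$ to be an exact root. A reducible residual representation supplies only a congruence. We prove that a congruence modulo a power of any prime suffices, and we bound that power uniformly in the prime.

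For a prime $\ell$, let $F_\ell\subset\Qb_\ell$ be the compositum of the extensions of $\Q_\ell$ of degree at most $n[E:\Q]$, with integers $\cO_\ell$ and maximal ideal $\fm_\ell$. Every embedding $\iota:\Qb\to\Qb_\ell$ sends the roots of every $P_v$ into $F_\ell$. The degrees $[F_\ell:\Q_\ell]$ are bounded, since these extensions are tame for large $\ell$. An algebraic Hecke character $\xi$ with values in $\Qb$ has an $\ell$-adic avatar $\xi_\iota$, with $\xi_\iota(\Frob_v)=\iota\xi(v)$. We say that $\xi$ \emph{divides} $\rho$ if $P_v(\xi(v))=0$ for almost all $v$.

\begin{defi}\label{def}
Let $e\ge1$. A \emph{weak summand of $\rho$ modulo $\fm_\ell^e$} is a pair $(\iota,\chi)$ consisting of an embedding $\iota:\Qb\to\Qb_\ell$ and a continuous character
$$\chi:\Gal_K\to(\cO_\ell/\fm_\ell^e)^\times$$
such that, for every $v\notin S\cup S_\ell$, the character $\chi$ is unramified at $v$ and $\chi(\Frob_v)$ is the reduction of $\iota(\alpha)$ for some root $\alpha$ of $P_v$. It is \emph{algebraic} if $\chi$ is the reduction of $\xi_\iota$ for an algebraic Hecke character $\xi$ dividing $\rho$. The \emph{depth} $e_\ell$ is the supremum of the $e$ for which a non-algebraic weak summand modulo $\fm_\ell^e$ exists, and is $0$ if there is none.
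\end{defi}

Let $h$ be the absolute logarithmic Weil height, and consider the condition
\begin{equation}\tag{H}\label{H}
h(\alpha)\ll\log Nv\quad\text{for all $v\notin S$ and all roots $\alpha$ of $P_v$.}
\end{equation}
It holds if, for some integer $C$, each $Nv^C\alpha$ is an algebraic integer whose conjugates have absolute value at most $Nv^{2C}$. In particular it holds for subquotients of Tate twists of the cohomology of smooth projective varieties.

\begin{thm}\label{main}
Let $\rho$ be a semisimple $E$-rational $p$-adic representation of a number field $K$.
\begin{enumerate}[(i)]
\item The depth $e_\ell$ is finite for every prime $\ell$.
\item If \eqref{H} holds, then
$$\sum_{\ell\le x}e_\ell\log\ell\ll_\rho(\log x)^5\qquad(x\ge2).$$
In particular $e_\ell\ll(\log\ell)^4$ for every $\ell$, and $e_\ell=0$ for all but $O((\log x)^4)$ primes $\ell\le x$.
\end{enumerate}
\end{thm}

The case $\ell=p$ of (i) is equivalent to the theorem of B\"ockle and Hui, and (i) follows quickly from their theorem and that of Waldschmidt. The substance is in (ii). Without \eqref{H} we obtain a power saving when $\rho$ acquires no weak abelian direct summand over any finite extension. Let $\bG$ be the algebraic monodromy group of $\rho$ and $\bG^{\der}$ the derived group of its identity component.

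\begin{thm}\label{noheight}
If zero is not a weight of $\bG^{\der}$ on $\rho$, then $e_\ell=0$ for all but $O(x^{1-1/(6d)})$ primes $\ell\le x$.
\end{thm}

One expects that $e_\ell=0$ for all but finitely many $\ell$, with no hypothesis on heights. We do not prove this.

\subsection{Residual representations of compatible systems}
Let $\{\rho_\lambda\}$ be a semisimple Serre compatible system of $K$ defined over $E$. This means only that the members have the same Frobenius polynomials $P_v\in E[T]$ outside $S$ and their own residue characteristic $\ell$. Write $\bar\rho_\lambda$ for the semisimplified reduction, with coefficients in $\overline\F_\ell$. As in characteristic zero, a weak abelian direct summand of $\bar\rho_\lambda$ is a semisimple abelian representation whose Frobenius polynomials divide those of $\bar\rho_\lambda$ on a set of density one.

\begin{cor}\label{lift}
Suppose the system satisfies \eqref{H}. For all but $O((\log x)^4)$ primes $\ell\le x$ and all $\lambda\mid\ell$, every weak abelian direct summand of $\bar\rho_\lambda$ is the reduction of a locally algebraic weak abelian direct summand of $\rho_\lambda$.
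\end{cor}

\begin{cor}\label{irred}
Suppose the algebraic monodromy group of some $\rho_\lambda$ contains $\SL_n$.
\begin{enumerate}[(i)]
\item The number of $\ell\le x$ such that $\bar\rho_\lambda$ is reducible for some $\lambda\mid\ell$ is $O(x^{1-1/(6d)})$. Under \eqref{H} it is $O((\log x)^4)$.
\item If $n=2$ and \eqref{H} holds, then for all but $O((\log x)^4)$ primes $\ell\le x$ and all $\lambda\mid\ell$, the image of $\bar\rho_\lambda$ contains a conjugate of $\SL_2(\F_\ell)$.
\end{enumerate}
\end{cor}

Earlier results are of two kinds. When the tame inertia weights and the ramification at $S$ are controlled uniformly in $\lambda$, the method of Serre \cite{Se72}, developed further by Hui \cite{Hu}, gives finite exceptional sets. With no information at $\ell$, the results known to us give exceptional sets of density zero, without a rate. These include the maximality theorem of Larsen \cite{La} and the residual irreducibility theorems of Patrikis--Snowden--Wiles \cite{PSW} and B\"ockle--Hui \cite{BH2}. For abelian systems, Khare \cite{Kh} recovers a Hecke character from its reductions at almost all primes. Jones \cite{Jo} does so for rational-valued characters over $\Q$ from a set of primes of positive upper density.

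\subsection{Structure of the article}
The proof of Theorem \ref{main}(ii) looks at the $m^2$ sums $a_i+b_j$ of $2m$ integers of $K$. By class field theory, the values of a mod $\ell$ character at these sums form one of only $\ell^{O(m)}$ patterns. We show that the $p$-adic Frobenius data at the prime factors of the sums vary independently, so they form $\exp(cm^2)$ patterns. When $m$ is a large multiple of $\log x$, this disparity yields a polynomial with a non-zero value of small height that is highly divisible by the exceptional primes $\ell\le x$. The product formula then bounds their number.

This use of the product formula descends from Gallagher's larger sieve \cite{Ga} and its version in the plane by Helfgott and Venkatesh \cite{HV}. The gain from interpolating at many correlated arguments is modelled on the decoding of folded Reed--Solomon codes \cite{GR}. The independence comes from Vinogradov's bilinear method and Stark's treatment of exceptional zeros \cite{St}.

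In \S\ref{s2} we prove Theorem \ref{main}(i) and reduce (ii) to Proposition \ref{key}. The independence statement is Proposition \ref{config} in \S\ref{s3}, and Proposition \ref{key} is proved in \S\ref{s4}. Theorem \ref{noheight} and the corollaries are proved in \S\ref{s5}.

\section{Weak summands and Hecke characters}\label{s2}
Let $\fo$ be the ring of integers of $K$, with a fixed $\Z$-basis containing $1$. For a Galois character $\chi$ and $z\in K^\times$ prime to its conductor, $\chi(z)$ denotes its value on the Artin symbol of $z\fo$. Implied constants may depend on $\rho$, $E$, $S$ and on fixed auxiliary choices, but never on $x$, $\ell$ or $e$.

\subsection{Characters of the monodromy group}
The locally algebraic $\ell$-adic characters are exactly the $\xi_\iota$ \cite{Se68}. We write $\xi_p$ for the avatar attached to $\Qb\subset\Qb_p$. Besides \cite[Theorem 1.1]{BH}, stated above, we use Waldschmidt's theorem \cite{Wa}, in the form of \cite[\S2.4]{BH}: if an $\ell$-adic character of $\Gal_K$ is unramified with algebraic value at almost every Frobenius element, then some power of it is locally algebraic.

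\begin{lemma}\label{chars}
Every algebraic character of $\bG$, composed with $\rho$, equals $\xi_p$ for an algebraic Hecke character $\xi$ unramified outside $S$. Every Hecke character dividing $\rho$ arises in this way from a character whose restriction to a maximal torus is a weight of $\rho$. In particular only finitely many Hecke characters divide $\rho$.
\end{lemma}

\begin{proof}
A character of the reductive group $\bG$ is a summand of some $\rho^{\otimes a}\otimes(\rho^\vee)^{\otimes b}$. That representation is $E$-rational, so \cite[Theorem 1.1]{BH} applies.

Suppose $\xi$ divides $\rho$. By Chebotarev's theorem, $\xi_p(g)$ is an eigenvalue of $\rho(g)$ for all $g$. The same then holds on the monodromy group of $\rho\oplus\xi_p$, which therefore maps isomorphically to $\bG$. A maximal torus is irreducible, so on it $\xi_p$ coincides with one of the weights.
\end{proof}

The finiteness in Lemma \ref{chars} shows that Theorem \ref{main}(i) contains \cite[Theorem 1.1]{BH}: reduce a $p$-adic weak summand modulo $\fm_p^e$ and let $e\to\infty$.

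\subsection{Finiteness of the depth}
\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose there are non-algebraic weak summands $(\iota_e,\chi_e)$ modulo $\fm_\ell^e$ for infinitely many $e$. Both notions in Definition \ref{def} depend only on $\iota|_E$, so we may take $\iota_e=\iota$ fixed.

The $\chi_e$ factor through the largest abelian quotient of $\Gal_K$ that is unramified outside $S\cup S_\ell$ and whose order involves only the primes dividing $\ell\,|(\cO_\ell/\fm_\ell)^\times|$. This quotient has open Frattini subgroup, so finitely many Frobenius elements generate it topologically. Pass to a subsequence along which the roots attached to these elements are constant. The $\chi_e$ are then the reductions of one character $\chi:\Gal_K\to\cO_\ell^\times$, and $\chi(\Frob_v)$ is a root of $\iota P_v$ for every $v\notin S\cup S_\ell$.

By Waldschmidt's theorem, $\chi^N=\xi'_\iota$ for some $N\ge1$ and some algebraic Hecke character $\xi'$. Hence $\xi'_p(g)$ is the $N$th power of an eigenvalue of $\rho(g)$ for every $g$. Choose a finite extension $K'/K$ over which $\rho\oplus\xi'_p$ has connected monodromy group $\bG'$. On a maximal torus of $\bG'$ we have $\xi'_p=\mu^N$ for a weight $\mu$ of $\rho$. So $\mu$ is trivial on the maximal torus of the derived group, and it extends to $\bG'$. By Lemma \ref{chars}, applied to $\rho\oplus\xi'_p$ over $K'$, it defines an algebraic Hecke character of $K'$.

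The character $\chi\mu_\iota^{-1}$ of $\Gal_{K'}$ has finite order. Thus $\chi$ is locally algebraic, and $\chi=\xi_\iota$ with $\xi$ dividing $\rho$. This makes every $\chi_e$ algebraic, a contradiction.
\end{proof}

\subsection{Some lemmas}
In the next proof, congruences are taken in the integers of $\Qb_\ell$. We repeatedly use the fact that a fixed non-zero algebraic number is non-zero modulo $\fm_\ell^e$, under every $\iota$, once $\ell^e$ is large.

\begin{lemma}\label{descent}
Let $\xi$ be an algebraic Hecke character of a finite extension $K'/K$. If $\ell^e$ is large enough, every weak summand $(\iota,\chi)$ modulo $\fm_\ell^e$ with $\chi|_{\Gal_{K'}}\equiv\xi_\iota$ is algebraic.
\end{lemma}

\begin{proof}
We may assume $K'/K$ is Galois. Suppose $\xi$ is not invariant under some $\sigma\in\Gal(K'/K)$. Fix two places $w$ of different residue characteristics with $\xi(w)\ne\xi(\sigma w)$. One of them is prime to $\ell$, and there the two values are congruent. So no $\chi$ exists for large $\ell^e$.

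If $\xi$ is invariant, its infinity type is the pullback of a type on $K$. A multiple of that type kills a subgroup of finite index in $\fo^\times$, so the type itself does. It is therefore the type of an algebraic Hecke character $\xi_0$ of $K$. After enlarging $K'$ we have $\xi=\xi_0\circ N_{K'/K}$, and $\chi\xi_{0,\iota}^{-1}$ factors through $\Gal(K'/K)$.

In each conjugacy class of $\Gal(K'/K)$ fix two Frobenius elements, at unramified places outside $S$ of different residue characteristics. Evaluating there shows that $\chi\xi_{0,\iota}^{-1}\equiv\iota\eta$, where $\eta:\Gal(K'/K)\to\Qb^\times$ belongs to a finite list of functions independent of $\ell$ and $e$. A member of the list that is not a homomorphism cannot occur for large $\ell^e$. Nor can a homomorphism $\eta$ for which $\xi_0\eta$ does not divide $\rho$, as one sees at two fixed places where $\xi_0\eta(v)$ is not a root of $P_v$.
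\end{proof}

A character of $\Gal_K$ of order $N$, unramified outside $S\cup S_\ell$, has conductor dividing $N(\ell s_0)^3$, where $s_0$ is the product of the primes below $S$. Indeed, local units congruent to $1$ modulo this integer are $N$th powers. For characters modulo $\fm_\ell^e$ with $e$ large we use the following substitute.

\begin{lemma}\label{poly}
Let $\chi:\Gal_K\to(\cO_\ell/\fm_\ell^e)^\times$ be unramified outside $S\cup S_\ell$. There is a multiple $q\le\ell^{O(1)}$ of $\ell s_0$ with the following property. For each $z_0\in\fo$ prime to $q$, there is a polynomial $f$ over $\cO_\ell$ of degree less than $e$ in the coordinates of $u\in\fo$ such that
$$\chi(z_0+qu)\equiv f(u)\pmod{\fm_\ell^e}$$
whenever $z_0+qu$ is totally positive. Every multiple of $q$ has the same property.
\end{lemma}

\begin{proof}
For totally positive $z$ prime to $\ell s_0$, class field theory writes $\chi(z)$ as a product of characters of the local unit groups at $S\cup S_\ell$. At $v\nmid\ell$, the restriction to the principal units has order dividing $|(\cO_\ell/\fm_\ell)^\times|$. So that factor has conductor dividing an integer at most $\ell^{O(1)}$.

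Put $\fo_\ell=\fo\otimes\Z_\ell$. The factor at $\ell$, restricted to $1+\ell^2\fo_\ell\simeq\Z_\ell^d$, lifts to a continuous character with values in $1+\fm_\ell$. There is $j=O(1)$ with $(1+\fm_\ell)^{\ell^j}\subset1+\ell^2\cO_\ell$. On $1+\ell^{j+2}\fo_\ell$ the lift is therefore $\exp\circ\phi\circ\log$ for a $\Z_\ell$-linear map $\phi:\ell^{j+2}\fo_\ell\to\ell^2\cO_\ell$. Its value at $1+\ell^{j+2}u$ is a power series over $\cO_\ell$ in the coordinates of $u$. In its value at $1+\ell^{j+3}u$, the terms of degree at least $e$ are thus divisible by $\ell^e$.
\end{proof}

\subsection{Reduction to connected monodromy}
We say that $\rho$ is \emph{neat} if $\bG$ is connected and, for each $g$, the eigenvalues of $\rho(g)$ generate a torsion-free group. Every $\rho$ becomes neat over a finite extension. Passing to that extension preserves \eqref{H} and the property of being a weak summand; we keep the same fields $F_\ell$.

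Suppose $\rho$ is neat. Fix a maximal torus $\bT\subset\bG$ and put $X=X^*(\bT)$. The weights of $\rho$ generate $X$, and $X^*(\bG)$ is a saturated sublattice of $X$. We regard each $\xi\in X^*(\bG)$ as a Hecke character by Lemma \ref{chars}. The value $\xi(v)$ is a monomial in the roots of $P_v$, so $\xi_\iota$ takes values in $\cO_\ell^\times$. Let $\Xi$ be the set of weights of $\rho$ that lie in $X^*(\bG)$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For each $\ell\le x$ with $e_\ell>0$, choose a non-algebraic weak summand modulo $\fm_\ell^{e_\ell}$. Restrict to an extension over which $\rho$ is neat. By Lemma \ref{descent}, the restriction differs from the reduction of $\xi_\iota$ for every $\xi\in\Xi$, unless $\ell^{e_\ell}$ is bounded. Those $\ell$ contribute $O(1)$ to the sum, and Proposition \ref{key} below handles the others. The count of primes follows by summing over the intervals $(x^{1/2^{j+1}},x^{1/2^j}]$.
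\end{proof}

\begin{prop}\label{key}
Suppose $\rho$ is neat and satisfies \eqref{H}. Let $\cL$ be a set of primes at most $x$. For each $\ell\in\cL$, let $(\iota_\ell,\chi_\ell)$ be a weak summand modulo $\fm_\ell^{e(\ell)}$ such that $\chi_\ell\xi_{\iota_\ell}^{-1}$ is non-trivial for every $\xi\in\Xi$. Then
$$W:=\sum_{\ell\in\cL}e(\ell)\log\ell\ll(\log x)^5.$$
\end{prop}

\section{Products of two primes in Chebotarev classes}\label{s3}
This section does not involve $\rho$. Let $K^+$ be the narrow Hilbert class field of $K$. Fix a finite Galois extension $L/K$ containing $K^+$, with group $\Delta$. Let $K_\infty^+$ be the identity component of $(K\otimes\R)^\times$, and fix a non-zero smooth function $\Phi\ge0$ on $K_\infty^+$ with compact support. The letters $\varpi,\varpi'$ denote totally positive generators of prime ideals. For a large parameter $Y$ put
$$\Lambda(\varpi)=\Phi(\varpi/Y)\log N\varpi .$$
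Hecke's prime number theorem gives $\sum_\varpi\Lambda(\varpi)\asymp Y^d$.

\subsection{Sums over primes}
Call a unitary Hecke character \emph{normalized} if it is trivial on the diagonal $\R_{>0}$. For a normalized character $\omega$ of a fixed number field, with analytic conductor at most $\mathfrak q$, one has
\begin{equation}\label{pnt}
\sum_{Nv\le Z}\omega(v)\log Nv=\delta_\omega Z-\frac{Z^\beta}{\beta}
+O\Big(Z(\log Z\mathfrak q)^4\exp\Big(\frac{-c_0\log Z}{\sqrt{\log Z}+\log\mathfrak q}\Big)\Big)
\end{equation}
with $c_0>0$ \cite[Theorems 5.10 and 5.13]{IK}. Here $\delta_\omega$ is $1$ for trivial $\omega$ and $0$ otherwise. The second term occurs only if $\omega^2=1$ and $L(s,\omega)$ has an exceptional real zero $\beta$.

We also use two facts from \cite[Lemma 3, and Theorem 3 with its proof]{St}. The zeta function of a number field $K'\ne\Q$ has at most one real zero $\beta\ge1-1/(4\log|\mathrm{disc}\,K'|)$, and it is simple. If $K'/K$ is Galois and $\beta$ exists, there is a linear character $\theta$ of $\Gal(K'/K)$, with $\theta^2=1$, such that every Artin $L$-function $L(s,\tau)$ of $K'/K$ has order $\langle\tau,\theta\rangle$ at $\beta$.

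Consider characters $\omega=\omega_\infty\omega_f$ of $K_\infty^+\times(\fo/q)^\times$, where $q$ is a positive integer. Write $|\omega_\infty|$ for the largest absolute value of the real and integer frequencies of $\omega_\infty$. For an irreducible character $\tau$ of $\Delta$, put
$$\Sigma(\tau,\omega)=\sum_\varpi\Lambda(\varpi)\tau(\Frob_\varpi)\omega(\varpi).$$

\begin{lemma}\label{primesum}
There is $c>0$ such that the following holds for large $Y$, with $R=\exp(c\sqrt{\log Y})$. If $q\le R$ and $|\omega_\infty|\le R$, then
$$\Sigma(\tau,\omega)\ll Y^dR^{-2d-1},$$
unless $\tau$ is linear and $\tau\omega_f$ agrees on totally positive elements with $1$ or with $\theta_Y$. Here $\theta_Y$, if it exists, is a quadratic character of $\Gal_K$ depending only on $Y$, whose conductor tends to infinity with $Y$.
\end{lemma}

\begin{proof}
Group the $\varpi$ by the ideal they generate, and apply Poisson summation over the totally positive units. Detect narrowly principal ideals by characters of $\Gal(K^+/K)$. This expresses $\Sigma(\tau,\omega)$ as an integral of sums
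$$\sum_{Nv\le CY^d}\tau(\Frob_v)\omega'(v)\log Nv$$
over unitary Hecke characters $\omega'$ with finite part $\omega_f$. The density is given by the Mellin transform of $\Phi$ at $\omega'_\infty/\omega_\infty$. So the total mass is $O(1)$, and the range $|\omega'_\infty|>2R$ is negligible. In the remaining range write $\omega'=\omega_0N^{it}$ with $\omega_0$ normalized. Partial summation removes $N^{it}$ at the cost of a factor $O(R)$.

By Brauer's theorem, $L(s,\tau\otimes\omega_0)$ is a product of integral powers of Hecke $L$-functions $L(s,\psi_i\cdot\omega_0\circ N_{K_i/K})$. The subfields $K_i\subset L$, the linear characters $\psi_i$ of $\Gal(L/K_i)$ and the exponents are fixed. Apply \eqref{pnt} to each factor, with $\mathfrak q=R^{O(1)}$. Fix a small $c_1>0$. If $c$ is small enough, the error terms and the terms with $\beta<1-c_1/\log R$ are $O(Y^dR^{-2d-2})$.

Any other term forces $\omega_0$ to have order dividing $2|\Delta|$. Let $K'$ be the compositum of $L$ and the field cut out by $\omega_0$. It is Galois over $K$, and $\log|\mathrm{disc}\,K'|\ll\log R$. By the Aramata--Brauer theorem the remaining zeros are zeros of $\zeta_{K'}$, so for small $c_1$ they all equal Stark's zero $\beta$. The remaining terms therefore add up to
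$$\langle\tau\otimes\omega_0,1\rangle Z-\langle\tau\otimes\omega_0,\theta\rangle Z^\beta/\beta.$$
Since $\tau\otimes\omega_0$ is irreducible, this vanishes unless $\tau\otimes\omega_0$ is $1$ or $\theta$.

Stark's first fact, applied to a biquadratic extension of $K$, shows that at most one quadratic $\theta$ of conductor $R^{O(1)}$ has a zero $\beta\ge1-c_1/\log R$. This is $\theta_Y$. A fixed character has no such zero once $Y$ is large.
\end{proof}

\subsection{Fourier uniformity}
A \emph{colour} is a pair $\fc=(\gamma,\gamma')$ of conjugacy classes of $\Delta$, both contained in $\Gal(L/K^+)$, whose images in $\Delta^{\mathrm{ab}}$ are inverse to each other. A pair $(\varpi,\varpi')$ has colour $\fc$ if $\Frob_\varpi\in\gamma$ and $\Frob_{\varpi'}\in\gamma'$. For $z\in\fo$ put
$$r_\fc(z)=\frac{|\Delta|^2}{|\gamma||\gamma'|}\sum_{\substack{\varpi\varpi'=z\\(\varpi,\varpi')\text{ of colour }\fc}}\Lambda(\varpi)\Lambda(\varpi').$$
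This function is supported in a ball of radius $O(Y^2)$ in $K\otimes\R$, and
\begin{equation}\label{rbounds}
r_\fc(z)\ll(\log Y)^2,\qquad\sum_zr_\fc(z)\asymp Y^{2d}.
\end{equation}
The first bound holds because a prime ideal has $O(1)$ generators in the support of $\Lambda$. For the second, expand the class conditions in characters and apply Lemma \ref{primesum} with $\omega=1$. Only characters of $\Gal(K^+/K)$ contribute, and they are trivial on $\gamma$ and $\gamma'$.

For a finitely supported function $f$ on $\fo$ and $\vartheta\in K\otimes\R$, write
$$\widehat f(\vartheta)=\sum_zf(z)\exp(2\pi i\Tr\vartheta z).$$

\begin{lemma}\label{uniform}
There is $c>0$ such that $\|\widehat r_\fc-\widehat r_{\fc'}\|_\infty\ll Y^{2d}\exp(-c\sqrt{\log Y})$ for all colours $\fc,\fc'$.
\end{lemma}

\begin{proof}
Orthogonality gives $\widehat r_\fc=\sum_{\tau,\tau'}\overline{\tau(\gamma)\tau'(\gamma')}B_{\tau,\tau'}$, where
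$$B_{\tau,\tau'}(\vartheta)=\sum_{\varpi,\varpi'}\Lambda(\varpi)\Lambda(\varpi')\tau(\Frob_\varpi)\tau'(\Frob_{\varpi'})\exp(2\pi i\Tr\vartheta\varpi\varpi').$$
If $\tau,\tau'$ are linear and $\tau/\tau'$ factors through $\Gal(K^+/K)$, the coefficient is $1$ for every colour. For any other pair we show that $|B_{\tau,\tau'}(\vartheta)|<\delta Y^{2d}$. Here $\delta=R^{-\varepsilon}$, with $R$ as in Lemma \ref{primesum} and $\varepsilon>0$ small in terms of $d$.

Suppose not. Let $\epsilon_1,\dots,\epsilon_d$ be the basis of $\fo$, and let $\|\cdot\|$ denote the distance to $\Z$. Cauchy--Schwarz in $\varpi$, followed by summation of geometric series, gives
$$\sum_{u\in\fo,\ |u|\ll Y}\ \prod_{i=1}^d\min\big(Y,\|\Tr\vartheta u\epsilon_i\|^{-1}\big)\ge\delta^{O(1)}Y^{2d}.$$
So at least $\delta^{O(1)}Y^d$ elements $u$ satisfy $\|\Tr\vartheta u\epsilon_i\|\le\delta^{-O(1)}/Y$ for all $i$. Take differences of such $u$ lying in one coset of $\Z$. This gives $\delta^{O(1)}Y$ rational integers $j\ll Y$ with $\|j\Tr\vartheta\epsilon_i\|\le\delta^{-O(1)}/Y$. By Vinogradov's lemma \cite[Lemma 3.2]{GT}, there is a positive integer $q\le\delta^{-O(1)}$ with $\|q\Tr\vartheta\epsilon_i\|\le\delta^{-O(1)}/Y^2$ for all $i$. For small $\varepsilon$ we conclude that
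$$\vartheta=\vartheta_0+\vartheta_1,\qquad q\Tr(\vartheta_0\fo)\subset\Z,\qquad q\le R^{1/2},\qquad|\vartheta_1|\le R^{1/2}Y^{-2}.$$

The products $z=\varpi\varpi'$ are prime to $q$, and $z/Y^2$ lies in a fixed compact subset of $K_\infty^+$. On such $z$, the function $\exp(2\pi i\Tr\vartheta_0z)$ is a combination of characters of $(\fo/q)^\times$ of total mass at most $q^d$. Apply Mellin inversion to $\exp(2\pi i\Tr\vartheta_1z)$, using a fixed smooth cutoff in $z/Y^2$. Up to an error $O(R^{-1})$, it becomes an integral of characters with $|\omega_\infty|\le R$, of total mass $O(R^d)$. Hence
$$B_{\tau,\tau'}(\vartheta)\ll R^{2d}\sup_\omega|\Sigma(\tau,\omega)\Sigma(\tau',\omega)|+R^{-1}Y^{2d}.$$

Suppose both sums were exceptions in Lemma \ref{primesum}. Then $\tau$ and $\tau'$ would be linear, and $\tau/\tau'$ would agree with $1$ or $\theta_Y$ on totally positive elements. The first case was excluded, and the second is impossible because $\tau/\tau'$ has bounded conductor. So one of the two sums is $O(Y^dR^{-2d-1})$, while the other is $O(Y^d)$. Thus $B_{\tau,\tau'}(\vartheta)\ll R^{-1}Y^{2d}$, a contradiction.
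\end{proof}

\subsection{Sums with prescribed colours}
\begin{prop}\label{config}
Let $m$ be a large integer and let $\log Y=m^5$. Let $w$ be a convex combination of functions $\fo\to[0,1]$, each periodic modulo a positive integer at most $\exp(m)$. Suppose that
$$\sum_zw(z)r_{\fc_0}(z)\ge\tfrac12\sum_zr_{\fc_0}(z)$$
for some colour $\fc_0$. Then, for any colours $\fc_{ij}$ with $1\le i,j\le m$, there are $a_i,b_j\in\fo$ such that
$$r_{\fc_{ij}}(a_i+b_j)>0\ \text{ for all }i,j,\qquad\text{and}\qquad\sum_{i,j}w(a_i+b_j)\ge m^2/4 .$$
The required size of $m$ depends only on $L/K$ and $\Phi$.
\end{prop}

\begin{proof}
Put $M=m^2$, $k=\lceil3\log_2\log Y\rceil$ and $f_\fc=w^kr_\fc$. The function $w^k$ is a combination of additive characters of total mass at most $\exp(dmk)$, and $k\ll\log m$. Lemma \ref{uniform} therefore gives
\begin{equation}\label{fsmall}
\|\widehat f_\fc-\widehat f_{\fc_0}\|_\infty\ll Y^{2d}\exp(-c'm^{5/2})
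\end{equation}
for some $c'>0$.

Let $A$ be the set of elements of $\fo$ in the ball of radius $CY^2$ about $0$. Take $C$ so large that each point in the support of $r_{\fc_0}$ is a sum of two elements of $A$ in $\gg|A|$ ways. We write $\Av$ for averages over independent uniform elements of $A$. Jensen's inequality and \eqref{rbounds} give $\Av f_{\fc_0}(a+b)\ge c_22^{-k}$ for some $c_2>0$. Two applications of H\"older's inequality then give
\begin{equation}\label{holder}
\Av\prod_{i,j}f_{\fc_0}(a_i+b_j)\ge(c_22^{-k})^M .
\end{equation}

For functions $\phi,\phi'$ on $A$ bounded by $1$, Parseval's identity gives
$$|\Av\,\phi(a)\phi'(b)f(a+b)|\le\|\widehat f\|_\infty/|A|.$$
Replace the factors in \eqref{holder} by $f_{\fc_{ij}}(a_i+b_j)$ one at a time. No other factor involves both $a_i$ and $b_j$. So by \eqref{rbounds} and \eqref{fsmall} the total change is
$$\ll M(C_2\log^2Y)^M\exp(-c'm^{5/2})=\exp\big(O(m^2\log m)-c'm^{5/2}\big).$$
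The right side of \eqref{holder} is $\exp(-O(m^2\log m))$. For large $m$ there are therefore $a_i,b_j$ with
$$\prod_{i,j}f_{\fc_{ij}}(a_i+b_j)\ge\tfrac12(c_22^{-k})^M .$$
By \eqref{rbounds}, the geometric mean of the numbers $w(a_i+b_j)$ is at least $\frac12(c_3/\log^2Y)^{1/k}$ for some $c_3>0$. This is at least $\frac14$ by the choice of $k$, and the arithmetic mean is no smaller.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s4}
We may assume that $x$ is large and $\cL$ is non-empty. Fix a number field $E'\supset E$ containing the values of all $\xi\in X^*(\bG)$. Give each $\ell\in\cL$ the weight $e(\ell)\log\ell$, so that the total weight is $W$.

\subsection{Twists of bounded order}
\begin{lemma}\label{bounded}
Fix $N_0\ge1$. The primes $\ell\in\cL$ for which $\chi_\ell\xi_{\iota_\ell}^{-1}$ has order at most $N_0$ for some $\xi\in\Xi$ have total weight $W_0\ll(\log x)^3$.
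\end{lemma}

\begin{proof}
For each such $\ell$, choose a non-trivial complex character $\eta_\ell$ factoring through $\chi_\ell\xi_{\iota_\ell}^{-1}$. Its conductor has norm $x^{O(1)}$. Put $Z=\exp((\log x)^3)$. The exceptional term in \eqref{pnt} is negative, so
$$\operatorname{Re}\sum_{Nv\le Z}\eta_\ell(v)\log Nv\le o(Z).$$
Thus $\eta_\ell(v)\ne1$ for a proportion at least $\frac12-o(1)$ of these places, counted with weight $\log Nv$. By averaging, there is one place $v\notin S$ with $Nv\le Z$ such that the primes $\ell$ with $v\nmid\ell$ and $\eta_\ell(v)\ne1$ have weight at least $W_0/3$.

For each of these primes there are $\xi\in\Xi$ and a root $\alpha\ne\xi(v)$ of $P_v$ such that $\iota_\ell$ sends $(\alpha/\xi(v))^{N_0!}-1$ into $\fm_\ell^{e(\ell)}$. There are at most $n^2$ such numbers. They are non-zero because $\rho$ is neat, they have bounded degree, and they have height $O(\log Z)$ by \eqref{H}. The product formula gives $W_0\ll\log Z$.
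\end{proof}

\subsection{A space of Laurent polynomials}
Let
$$X_0=\{(\xi,\xi):\xi\in X^*(\bG)\}\subset X\oplus X.$$
This sublattice is saturated, so it has a complement $X_1\simeq\Z^s$. The basis of $X_1$ defines a homomorphism $y:\bT\times\bT\to\Gm^s$.

Let $\mathcal K$ be the set of pairs $\kappa=(\mu,\mu')$ of weights of $\rho$ that do not lie in $X_0$. Order $\Z^s$ lexicographically. Each $\kappa\in\mathcal K$ can be written uniquely as
\begin{equation}\label{kappa}
\kappa=(\xi_\kappa,\xi_\kappa)+\varepsilon_\kappa\nu_\kappa,\qquad\varepsilon_\kappa=\pm1,\quad0<\nu_\kappa\in\Z^s .
\end{equation}
For indeterminates $u=(u_\kappa)$ put
$$\Pi(y;u)=\prod_{\kappa\in\mathcal K}(y^{\nu_\kappa}-u_\kappa).$$
As a Laurent polynomial in $y$, its leading term is $y^{\nu_0}$, where $\nu_0=\sum\nu_\kappa$.

Let $\cD=\{0,\dots,D-1\}^s$. Let $\cD'$ be the set of $\nu\in\cD$ such that all exponents of $y^{\nu-\nu_0}\Pi$ lie in $\cD$. Fix $D$ so large that $|\cD'|\ge\frac34|\cD|$, and define
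$$B_\nu(y;u)=\begin{cases}y^{\nu-\nu_0}\Pi(y;u)&\text{if }\nu\in\cD',\\ y^\nu&\text{if }\nu\in\cD\setminus\cD'.\end{cases}$$
The $B_\nu$ are related to the monomials $y^\nu$, $\nu\in\cD$, by a fixed unitriangular matrix over $\Z[u]$. Let $V$ be the $\Qb_p$-span of these monomials.

\subsection{Non-vanishing}
A \emph{label} of $g\in\Gal_K$ is an element of $\bT(\Qb_p)$ conjugate in $\bG$ to the semisimple part of $\rho(g)$. A label of $(\varpi,\varpi')$ is a pair $(t,t')$ of labels of $\Frob_\varpi$ and $\Frob_{\varpi'}$. Since the weights generate $X$, the coordinates of $y(t,t')$ are fixed monomials in Frobenius eigenvalues. So they are algebraic, and by \eqref{H} they have height $O(\log Y)$ when $\Lambda(\varpi)\Lambda(\varpi')\ne0$.

\begin{lemma}\label{nonzero}
There is an extension $L/K$ as in \S\ref{s3} with the following property. For every $M\ge1$ and every non-zero $Q\in V^{\otimes M}$, there are colours $\fc_1,\dots,\fc_M$ such that any $M$ pairs of these colours, prime to $S$, have labels $(t_j,t_j')$ with
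$$Q\big(y(t_1,t_1'),\dots,y(t_M,t_M')\big)\ne0.$$
\end{lemma}

\begin{proof}
Consider pairs $g,g'\in\Gal_{K^+}$ whose product lies in the commutator subgroup of $\Gal_K$. Since $\bG$ is connected, their images are Zariski dense in the connected reductive group
$$\{(a,a')\in\bG\times\bG:aa'\in\bG^{\der}\}.$$
So their labels are Zariski dense in its maximal torus. That torus has character group $(X\oplus X)/X_0$, and $y$ maps it isomorphically onto $\Gm^s$. We can therefore choose $|\cD|$ such pairs $(g_i,g_i')$, with labels mapping to points $y_i$, so that $V$ has a basis $\phi_i$ with $\phi_i(y_j)=\delta_{ij}$.

Let $U_i$ be a $p$-adic neighbourhood of $y_i$ on which $|\phi_j-\delta_{ij}|_p<1$ for all $j$. The quotient map from $\bT$ by the Weyl group is open on $\Qb_p$-points, by continuity of roots. So every pair close to $(g_i,g_i')$ has labels mapping into $U_i$. Take $L\supset K^+$ so large that this holds for all pairs congruent to $(g_i,g_i')$ modulo $\Gal_L$, for every $i$. Then $(g_i,g_i')$ determines a colour, and every pair of that colour has a label mapping into $U_i$.

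Now write
$$Q=\sum Q(y_{i_1},\dots,y_{i_M})\,\phi_{i_1}\otimes\dots\otimes\phi_{i_M},$$
and choose $(i_1,\dots,i_M)$ whose coefficient has the largest $p$-adic absolute value. On $U_{i_1}\times\dots\times U_{i_M}$ this term is strictly larger than each of the others. So $Q$ has no zero there.
\end{proof}

The point of the lemma is that $L$ is independent of $M$ and $Q$. We fix this $L$ and a colour $\fc_0$.

\subsection{Good residue classes}
Let $N_0$ be a large constant, to be chosen in terms of $L$. By Lemma \ref{bounded}, we may assume that $\chi_\ell\xi_{\iota_\ell}^{-1}$ has order greater than $N_0$ for all $\ell\in\cL$ and $\xi\in\Xi$. The prime factors of this order are at most $\ell^{O(1)}$. So there is a complex character $\eta_{\ell,\xi}$, factoring through $\chi_\ell\xi_{\iota_\ell}^{-1}$, whose order lies between $N_0$ and $N_0\ell^{O(1)}$.

In the notation of \eqref{kappa}, put
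$$\chi_{\ell,\kappa}=(\chi_\ell\,\xi_{\kappa,\iota_\ell}^{-1})^{\varepsilon_\kappa}.$$
Choose an integer $q_\ell\le\ell^{O(1)}$ that is divisible by the conductors of all $\eta_{\ell,\xi}$ and satisfies Lemma \ref{poly} for all $\chi_{\ell,\kappa}$. Call a class in $(\fo/q_\ell)^\times$ \emph{good for $\ell$} if its totally positive members $z$ satisfy $\eta_{\ell,\xi}(z)\ne1$ for every $\xi\in\Xi$. Let $w_\ell:\fo\to\{0,1\}$ be the indicator function of the good classes, and put
$$w=W^{-1}\sum_{\ell\in\cL}(e(\ell)\log\ell)\,w_\ell .$$
Finally, for a large constant $C_0$ to be chosen last, set
\begin{equation}\label{params}
m=\lceil C_0\log(xW)\rceil,\qquad M=m^2,\qquad\log Y=m^5 .
\end{equation}
In particular $q_\ell\le\exp(m)$ for all $\ell\in\cL$.

\begin{lemma}\label{average}
If $N_0$ and $C_0$ are large enough, then $w$ satisfies the hypotheses of Proposition \ref{config}.
\end{lemma}

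\begin{proof}
Let $\eta=\eta_{\ell,\xi}$ have order $N\ge N_0$. Regard its powers as characters modulo $q_\ell$ on totally positive elements. Then
$$\sum_{\eta(z)=1}r_{\fc_0}(z)\ll\sum_{\eta(\varpi\varpi')=1}\Lambda(\varpi)\Lambda(\varpi')=\frac1N\sum_{j=0}^{N-1}\Sigma(1,\eta^j)^2 .$$
At most $2[K^+:K]$ values of $j$ are exceptions in Lemma \ref{primesum}. So the right side is $O((N_0^{-1}+R^{-1})Y^{2d})$. The support of $r_{\fc_0}$ is prime to $q_\ell$. Summing over $\xi\in\Xi$ and using \eqref{rbounds}, we see that each $w_\ell$ has average at least $\frac12$ against $r_{\fc_0}$.
\end{proof}

\begin{lemma}\label{small}
Let $z=\varpi\varpi'$ be good for $\ell$. Let $(t,t')$ be a label of $(\varpi,\varpi')$, and put $y=y(t,t')$. Let $u_\kappa\in\cO_\ell$ be any lifts of the values $\chi_{\ell,\kappa}(z)$. If $\iota:\Qb\to\Qb_\ell$ agrees with $\iota_\ell$ on $E'$, then one of the factors of $\Pi(\iota y;u)$ lies in $\fm_\ell^{e(\ell)}$.
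\end{lemma}

\begin{proof}
The embeddings $\iota$ and $\iota_\ell$ send the roots of each $P_v$ to the same set. Hence $\chi_\ell(z)\equiv\iota(\mu(t)\mu'(t'))$ for some weights $\mu,\mu'$. If $\kappa=(\mu,\mu')$ were in $X_0$, then $\mu=\mu'\in\Xi$ and $\chi_\ell(z)\equiv\mu_{\iota_\ell}(z)$. This is impossible for good $z$. So $\kappa\in\mathcal K$, and \eqref{kappa} gives $\iota(y^{\nu_\kappa})\equiv\chi_{\ell,\kappa}(z)$.
\end{proof}

\subsection{The auxiliary polynomial}
Let $Q\in V^{\otimes M}$ be a polynomial with integer coefficients in blocks of variables $y_{ij}$, where $1\le i,j\le m$. Attach to each block its own indeterminates $u_{ij}=(u_{ij,\kappa})_\kappa$, and expand
\begin{equation}\label{expand}
Q=\sum_{\boldsymbol\nu=(\nu_{ij})\in\cD^M}Q_{\boldsymbol\nu}(\mathbf u)\prod_{i,j}B_{\nu_{ij}}(y_{ij};u_{ij}).
\end{equation}
Each $Q_{\boldsymbol\nu}\in\Z[\mathbf u]$ has total degree $O(M)$ and depends linearly on $Q$.

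Fix $\ell\in\cL$ and write $e=e(\ell)$. Fix a class modulo $q_\ell$ of tuples $(\mathbf a,\mathbf b)\in\fo^{2m}$ for which every $a_i+b_j$ is prime to $q_\ell$. The set
$$I_\ell=\{(i,j):a_i+b_j\text{ is good for }\ell\}$$
depends only on the class. The members of the class are parametrized by $2md$ integers. By Lemma \ref{poly}, there are polynomials $U_{ij,\kappa}$ in these parameters, over $\cO_\ell$ and of degree less than $e$, whose values lift $\chi_{\ell,\kappa}(a_i+b_j)$ whenever $a_i+b_j$ is totally positive.

Call $\boldsymbol\nu$ \emph{deficient} if fewer than half of the $(i,j)\in I_\ell$ have $\nu_{ij}\in\cD'$. For every $\ell$ and every class with $|I_\ell|\ge M/8$, we impose the conditions
\begin{equation}\label{conditions}
Q_{\boldsymbol\nu}(\mathbf U)\equiv0\pmod{\fm_\ell^{eM}}\quad\text{for all deficient }\boldsymbol\nu .
\end{equation}
These are congruences of polynomials in the $2md$ parameters.

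\begin{lemma}\label{siegel}
If $C_0$ is large enough, some non-zero $Q$ with coefficients in $\{0,\pm1\}$ satisfies all the conditions \eqref{conditions}.
\end{lemma}

\begin{proof}
Since $|\cD'|\ge\frac34|\cD|$, Hoeffding's inequality bounds the proportion of deficient $\boldsymbol\nu$ by $\exp(-|I_\ell|/8)\le\exp(-M/64)$. For a given $\ell$ there are at most $q_\ell^{2md}$ classes. Each $Q_{\boldsymbol\nu}(\mathbf U)$ has at most $(CeM)^{2md}$ coefficients, and
$$\log|\cO_\ell/\fm_\ell^{eM}|\ll eM\log\ell .$$
Also $e\le2W$, and there are at most $x$ primes $\ell$. So the conditions say that $Q$ lies in the kernel of a homomorphism from $\Z^{\cD^M}$ to a finite group whose order has logarithm at most
$$|\cD|^M\exp\big(-m^2/64+O(m\log(xWm))\big).$$
By \eqref{params}, this is less than $|\cD|^M\log2$ when $C_0$ is large. Two distinct polynomials with coefficients in $\{0,1\}$ then have the same image, and we take their difference.
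\end{proof}

\subsection{The product formula}
Take $Q$ from Lemma \ref{siegel}, and let $\fc_{ij}$ be the colours given by Lemma \ref{nonzero}. By Lemma \ref{average}, Proposition \ref{config} applies. It gives factorizations $a_i+b_j=\varpi_{ij}\varpi'_{ij}$, whose labels map to points $y_{ij}\in\Gm^s(\Qb)$ with coordinates of height $O(\log Y)$, such that
$$\Theta:=Q((y_{ij}))\ne0\qquad\text{and}\qquad\sum_{\ell\in\cL}|I_\ell|\,e(\ell)\log\ell\ge MW/4 .$$
The prime factors of the $a_i+b_j$ have norm $\asymp Y^d$, so these sums are prime to every $q_\ell$. Let $\cL'$ be the set of $\ell\in\cL$ with $|I_\ell|\ge M/8$. Then
\begin{equation}\label{mass}
\sum_{\ell\in\cL'}|I_\ell|\,e(\ell)\log\ell\ge MW/8 .
\end{equation}

Let $F\supset E'$ be a number field containing the coordinates of all the $y_{ij}$. For an embedding $\iota$ of $F$ into $\mathbb C$ or into some $\Qb_\ell$, let $J_\iota$ be the sum of $\big|\log|\iota\zeta|\big|$ over these $sM$ coordinates $\zeta$. Then
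\begin{equation}\label{heights}
\frac1{[F:\Q]}\sum_\iota J_\iota=2\sum_\zeta h(\zeta)\ll M\log Y .
\end{equation}
For every non-archimedean $\iota$ we have $\log|\iota\Theta|\le DJ_\iota$. For archimedean $\iota$ the same holds with an extra term $M\log|\cD|$.

Now let $\ell\in\cL'$, and let $\iota:F\to\Qb_\ell$ agree with $\iota_\ell$ on $E'$. Evaluate \eqref{expand} at the points $\iota y_{ij}$, with $\mathbf u$ equal to the value of $\mathbf U$ at $(\mathbf a,\mathbf b)$. In a deficient term, the coefficient lies in $\fm_\ell^{e(\ell)M}$ by \eqref{conditions}. In any other term, the coefficient is integral and Lemma \ref{small} applies to at least $|I_\ell|/2$ of the factors. Hence
\begin{equation}\label{gain}
\log|\iota\Theta|\le O(J_\iota)-\frac{|I_\ell|\,e(\ell)\log\ell}{2[F_\ell:\Q_\ell]} .
\end{equation}
These $\iota$ form the proportion $1/[E':\Q]$ of all embeddings $F\to\Qb_\ell$, so the large degree of $F$ causes no loss.

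The product formula says that $\sum_\iota\log|\iota\Theta|=0$. Together with \eqref{mass}, \eqref{heights} and \eqref{gain}, it gives $MW\ll M\log Y$. Therefore
$$W\ll m^5\ll(\log x+\log W)^5,$$
and so $W\ll(\log x)^5$. This proves Proposition \ref{key} and completes the proof of Theorem \ref{main}. \qed

\section{Arbitrary heights and compatible systems}\label{s5}

\subsection{Small reductions of finitely generated groups}
\begin{lemma}\label{count}
Let $\Gamma\subset\Gm^N(\Qb)$ be finitely generated. Suppose every non-trivial character of $\Gm^N$ maps $\Gamma$ onto a group of rank at least $r\ge1$. Then, for $\nu\ge2$, there are $O(\nu^{1/N+1/r})$ primes $\ell$ below a place of $\Qb$ at which the reduction of $\Gamma$ has at most $\nu$ elements.
\end{lemma}

\begin{proof}
Let $D=\lceil(2\nu)^{1/N}\rceil$, and consider the $J=D^N$ monomials with exponents in $[0,D)^N$. Let $\Gamma(B)$ be the set of words of length at most $B$ in fixed generators of $\Gamma$.

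Suppose a non-zero combination of these monomials vanishes on $\Gamma(NB)$. By Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}, $\Gamma(B)$ then meets only $O(D^N)$ cosets of some proper connected algebraic subgroup. By hypothesis it meets at least $B^r$ of them. So for some $B\ll\nu^{1/r}$ there are $J$ points of $\Gamma(NB)$ at which the monomials have non-zero determinant.

This determinant lies in a fixed number field and has height $O(JDB)$. At a place as in the statement, with finitely many exceptions, the matrix is integral and its reduction has rank at most $\nu\le J/2$. So the determinant has valuation at least $J/2$ there. The number of such places is therefore $O(DB)$.
\end{proof}

\subsection{Proof of Theorem \ref{noheight}}
Let $\mathcal C$ be the closure of the commutator subgroup of $\Gal_K$. By Chebotarev's theorem we can choose a countable set $\cP$ of totally positive prime elements with two properties:
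\begin{itemize}
\item they have degree one, and lie above distinct rational primes that are unramified in $K$ and prime to $s_0$;
\item for each $g\in\mathcal C$, some sequence in $\cP$ tends to $1$ in $\fo\otimes\Z_p$ while its Frobenius classes tend to the class of $g$.
\end{itemize}
By the first property, the numbers $\sigma(\varpi)$, for $\varpi\in\cP$ and $\sigma:K\to\Qb$, are multiplicatively independent. For $b\in\Z^d$ write $z^b=\prod_\sigma\sigma(z)^{b_\sigma}$.

The functions $\alpha$ that assign to each $\varpi\in\cP$ a root of $P_\varpi$ form a compact space. So it suffices to fix $\alpha$ and find a finite set $\cP_\alpha\subset\cP$ with the following property: only $O(x^{1-1/(6d)})$ primes $\ell\le x$ admit a weak summand $(\iota,\chi)$ modulo $\fm_\ell$ with $\chi\equiv\iota\alpha$ on $\cP_\alpha$. Extend $\alpha$ multiplicatively to the group $\langle\cP\rangle$.

Let $f$ be a common multiple of the residue degrees of the fields $F_\ell$. We may discard the $\ell$ for which the part of $\ell^f-1$ supported on $s_0$ exceeds $x^{1/5}$. Indeed, such an $\ell$ lies in $O(1)$ classes modulo one of $(\log x)^{O(1)}$ integers of size $\asymp x^{1/5}$, so there are $O(x^{5/6})$ of them. For the remaining $\ell\nmid s_0$, the inertia groups at $S$ generate a subgroup of the image of $\chi$ of order $t\ll x^{1/5}$. The character $\chi$ is tame at $\ell$. Let $r$ be large in terms of $d$.

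\emph{Case 1: the map $z\mapsto\alpha(z)^az^{-b}$ has image of infinite rank for every non-zero $(a,b)\in\Z^{1+d}$.} On a finitely generated subgroup, having rank less than $r$ is a Zariski closed condition on $(a,b)$. By noetherianity, some finite $\cP_\alpha$ gives rank at least $r$ for all $(a,b)\ne0$. The image of $\langle\cP_\alpha\rangle$ in $\Gm^{d+1}$ under $z\mapsto((\sigma z)_\sigma,\alpha(z))$ has reduction of size at most $t\ell^d\ll x^{d+1/5}$. Lemma \ref{count} gives the bound.

\emph{Case 2: the map $\beta(z)=\alpha(z)^az^{-b}$ has image of finite rank for some $(a,b)\ne0$.} Multiplicative independence forces $a\ne0$. We claim that some $\beta(\varpi_0)$ with $\varpi_0\in\cP$ is not a root of unity. Otherwise, since these numbers have bounded degree, we could rescale $(a,b)$ so that $\beta=1$. By the second property of $\cP$, each $\rho(g)$ with $g\in\mathcal C$ would then have an $a$th root of unity as an eigenvalue. This would hold on all of $\bG^{\der}$, making zero a weight. The claim follows.

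Choose $\cP_\alpha\ni\varpi_0$ so that $\Gamma=\ker\beta\cap\langle\cP_\alpha\rangle$ has rank at least $r$. On totally positive elements, $z\mapsto(\chi(z)^a\iota(z^{-b}))^t$ is a character $\psi$ of $(\fo/\ell)^\times$ that kills $\Gamma$.
\begin{itemize}
\item If $\psi$ has order at most $x^{1/5}$, then $\iota(\beta(\varpi_0)^j-1)\in\fm_\ell$ for some $1\le j\ll x^{2/5}$. This allows $O(x^{4/5})$ primes.
\item Otherwise the image of $\Gamma$ in $\Gm^d$ has reduction of size at most $x^{d-1/5}$, and Lemma \ref{count} gives the bound. \qed
\end{itemize}

\subsection{Proofs of the corollaries}
Let $\rho$ be any member of the system, and enlarge $S$ to contain the places above its residue characteristic. For each $\lambda$ choose an embedding $\iota$ inducing it.

\begin{proof}[Proof of Corollary \ref{lift}]
Let $\bar\psi$ be a weak abelian direct summand of $\bar\rho_\lambda$. By Chebotarev's theorem, the divisibility of characteristic polynomials holds at every element of $\Gal_K$. So each character in $\bar\psi$ is trivial on $\ker\bar\rho_\lambda$ and is a weak summand of $\rho$ modulo $\fm_\ell$.

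If $e_\ell=0$, then $\bar\psi$ is the reduction of $\bigoplus_i\xi_{i,\iota}$ for at most $n$ Hecke characters $\xi_i$, each dividing $\rho$. There are finitely many such lists, by Lemma \ref{chars}. If $\prod_i(T-\xi_i(v))$ fails to divide $P_v$ for some $v\notin S$, it also fails modulo all large $\ell$. So for large $\ell$ with $e_\ell=0$, the sum $\bigoplus_i\xi_{i,\iota}$ is a weak abelian direct summand of $\rho_\lambda$. Now apply Theorem \ref{main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{irred}]
Take $\rho$ with $\bG^{\der}=\SL_n$.

(i) Suppose $\bar\rho_\lambda$ has a subrepresentation of dimension $k$ with $0<k<n$. Its determinant is a weak summand of $\bigwedge^k\rho$ modulo $\fm_\ell$. Zero is not a weight of $\SL_n$ on $\bigwedge^k\rho$, so by Lemma \ref{chars} this summand is not algebraic. Apply Theorems \ref{noheight} and \ref{main}(ii) to $\bigwedge^k\rho$.

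(ii) By (i) and Dickson's classification, it remains to treat dihedral projective images and the images $A_4$, $S_4$, $A_5$. In the dihedral case, $\ad^0\bar\rho_\lambda$ contains a non-trivial quadratic character. The monodromy group of $\ad^0\rho$ is $\mathrm{SO}_3$, so only the trivial Hecke character divides it. Thus $\ad^0\rho$ has positive depth at $\ell$, and Theorem \ref{main}(ii) applies.

For the other three groups, fix a place $v$ at which the roots $\alpha,\alpha'$ of $P_v$ satisfy $(\alpha/\alpha')^{60}\ne1$. These groups have exponent dividing $60$, so they occur for only finitely many $\ell$.
\end{proof}

\end{document}
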